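# A short elementary proof of exponential consensus for non-symmetric linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudin, Salvarani and Trélat showed that a strongly connected linear consensus system, with finitely many agents or a continuum of them, conserves a unique positively weighted mean. They also showed that it converges exponentially to that mean in $L^2$, and identified the sharp rate. We derive these results from one explicit lower bound on the time-one flow, read off from the exponential series. The proof treats both settings at once and uses no compactness, Fredholm theory or Perron–Frobenius theory. We also make the continuum connectivity hypothesis precise, and show that our form of it covers every kernel for which the original statement is true.

## 1. The theorem

Let $(\Omega,\mu)$ be a probability space, and write $dx$ for $d\mu(x)$. We work in the real space $L^2=L^2(\mu)$, assumed to have dimension at least two. Let $\sigma:\Omega^2\to[0,\infty)$ be bounded and measurable. Put

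$$
Kf(x)=\int\sigma(x,z)f(z)\,dz,\qquad S=K\mathbf 1,\qquad Af=Kf-Sf .
$$

The consensus system is $\dot y=Ay$, that is,

$$
\partial_t y(t,x)=\int\sigma(x,z)\bigl(y(t,z)-y(t,x)\bigr)\,dz .
$$

Call a measurable set $E$ *absorbing* if $\sigma=0$ almost everywhere on $E\times E^c$. The kernel is *strongly connected* if:

- **(C)** every absorbing set has measure $0$ or $1$;
- **(D)** $\delta:=\operatorname{ess\,inf}S>0$.

Condition (D) is assumed in [1]. Condition (C) is the usual cut form of strong connectivity; see [9]. Section 4 derives it from the path formulation of [1] and shows that it is necessary.

**Theorem 1** (Theorems 1 and 2 of [1], with the sharp rate). *Assume (C) and (D).*

1. *There is a unique $v\in\ker A^*$ with $\int v=1$, and $v>0$ almost everywhere. For every solution $y$ in $L^2$, the weighted mean $\bar y=\langle y(t),v\rangle\mathbf 1$ is independent of $t$.*

2. *The range of $A$ is $v^\perp$, and the restriction $A_2$ of $A$ to this range is invertible. Its spectral bound $s(A_2)=\max\{\operatorname{Re}\lambda:\lambda\in\operatorname{spec}A_2\}$ is negative.*

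3. *Let $\rho=-s(A_2)$. For every $\varepsilon>0$ there is $M_\varepsilon$ such that all solutions satisfy*
$$
\|y(t)-\bar y\|_2\le M_\varepsilon\, e^{(-\rho+\varepsilon)t}\,\|y(0)-\bar y\|_2\qquad(t\ge0).
$$
*This assertion is false for every larger value of $\rho$.*

Spectra are taken after complexification.

## 2. Previous proofs and what is new

In finite dimension the result is classical; see [2, 3] for the consensus setting.

The continuum proof in [1] has several stages. The Fredholm alternative and a maximum principle determine the null spaces of $A$ and $A^*$. An analytic homotopy to a symmetric kernel is used to show that $v$ is positive. Dissipativity is then proved in a $v$-weighted space. Finally, a study of the essential and discrete spectra gives the spectral gap.

Bonnet, Pouradier Duteil and Sigalotti [4] treat time-dependent kernels. Their direct contraction estimate needs a scrambling condition, under which any two agents have common neighbours. For strongly connected kernels they take the weight from [1].

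Three general theories offer other routes.

- **Quasi-compact semigroups.** The operator $A$ is a compact perturbation of multiplication by $-S$. One can combine the spectral decomposition of quasi-compact semigroups with Perron–Frobenius theory for irreducible semigroups [5, Chapters C-III and C-IV]. This is the shortest earlier route known to me, but the work lies in the theorems it cites.
- **Partially integral semigroups.** Glück and Martin [6, Theorem 1.1 and Corollary 1.2] characterize operator-norm convergence of irreducible stochastic semigroups on $L^1$. One of their criteria is that the dual resolvent send nonzero nonnegative functions to functions bounded away from zero. This is close in spirit to Lemma 2 below. Their proof uses Banach lattice theory, compactness and an earlier strong convergence theorem.
- **General Markov chains.** The theory of small sets and uniform ergodicity [7, Chapters 5 and 16] produces a Doeblin lower bound after an unspecified number of steps. It rests on the existence theorem for small sets.

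**What is new** here is the proof. Lemma 2 obtains a Doeblin lower bound directly from (C) and (D). The bound holds at time one, is given by a formula, and is positive almost everywhere. It therefore gives existence, uniqueness and positivity of the weight together with the spectral gap. When $\sigma\le1$, it also gives the explicit estimates $v\ge h$ and $\rho\ge\int h$, with $h$ defined in (4).

The contraction that follows from such a bound is Doeblin's classical argument; see [8, Section 2]. Transferring decay to a stronger norm by splitting off a damping term is also standard; compare [4, 10]. Both steps are proved in full below.

Apart from basic integration and the exponential of a bounded operator, the proof quotes only the spectral radius formula and the spectral mapping theorem. These enter after exponential convergence has been proved, and serve to identify the optimal exponent as $-s(A_2)$.

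## 3. Proof of Theorem 1

Multiplying $\sigma$ by a positive constant only rescales time, so assume $0\le\sigma\le1$. For operators, $B\ge B'$ means that $Bu\ge B'u$ whenever $u\ge0$.

We study the adjoint flow $P_t=e^{tA^*}$. Since $S\le1$, we have $A^*+I\ge K^*\ge0$. Comparing exponential series, and using $A\mathbf 1=0$, gives

$$
P_t\ge e^{-t}e^{tK^*}\ge0,\qquad \int P_tu=\int u. \tag{1}
$$

In particular, $\|P_tu\|_1\le\int P_t|u|=\|u\|_1$.

### Step 1. The lower bound

**Lemma 2.** *There is a measurable function $h$, with $0<h\le\delta/e$ almost everywhere, such that*

$$
P_1u\ge h\int u\qquad\text{for all }u\ge0\text{ in }L^2. \tag{2}
$$

*Proof.* The kernels of the powers $K^n$ are $\sigma_1=\sigma$ and $\sigma_{n+1}(x,z)=\int\sigma(x,w)\sigma_n(w,z)\,dw$. They take values in $[0,1]$. Set

$$
k=\sum_{n\ge1}\frac{\sigma_n}{(n+1)!},\qquad
r(x,z)=\sum_{n\ge2}\frac{\sigma_n(x,z)}{n!}=\int\sigma(x,w)\,k(w,z)\,dw. \tag{3}
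$$

Thus $r$ is the kernel of $e^K-I-K$.

The set $D=\{z:\int\sigma(x,z)\,dx>0\}$ is absorbing, because $\sigma=0$ almost everywhere on $\Omega\times D^c$. It is not null, by (D). Hence $\mu(D)=1$.

Fix $z\in D$ and let $E=\{x:k(x,z)=0\}$. If $x\in E$, then every $\sigma_n(x,z)$ vanishes, so $r(x,z)=0$. By (3), $\sigma(x,w)=0$ for almost every $w\notin E$. So $E$ is absorbing. It does not have full measure, since $k\ge\sigma/2$ and $z\in D$. Therefore $k(\cdot,z)>0$ almost everywhere.

Now let $m\ge1$ be an integer, and discard from the integral in (3) those $w$ with $k(w,z)<1/m$. Since $\sigma\le1$, we obtain, for all $z$ and all $x$ with $S(x)\ge\delta$,

$$
e^{-1}r(x,z)\ \ge\ h(z):=\sup_{m\ge1}\ \frac{\delta-\mu\{w:k(w,z)<1/m\}}{e\,m}. \tag{4}
$$

The function $h$ is measurable by Fubini's theorem, and $h\le\delta/e$. For $z\in D$, the measure in (4) tends to $0$ as $m\to\infty$, so $h(z)>0$. Finally, (1) and (4) give, for $u\ge0$,

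$$
P_1u(z)\ge e^{-1}\int r(x,z)u(x)\,dx\ge h(z)\int u. \qquad\square
$$

### Step 2. Functions of mean zero decay

Let $a=\int h$, so that $0<a\le\delta/e\le1/e$. By (2), the operator $Qu=P_1u-h\int u$ is positive. If $\int u=0$, then

$$
\|P_1u\|_1=\|Qu\|_1\le\int Q|u|=(1-a)\|u\|_1 .
$$

The flow preserves mean zero, so we may iterate. Writing $u_t=P_tu$, we get

$$
\|u_t\|_1\le(1-a)^{\lfloor t\rfloor}\|u\|_1\le2e^{-at}\|u\|_2 .
$$

Since $0\le\sigma\le1$ and $S\ge\delta$,

$$
\frac12\frac{d}{dt}\|u_t\|_2^2=\langle Ku_t,u_t\rangle-\int Su_t^2\le\|u_t\|_1^2-\delta\|u_t\|_2^2 .
$$

Multiplying by $e^{2\delta t}$ and integrating gives

$$
\|P_tu\|_2^2\le\Bigl(1+\frac4{\delta-a}\Bigr)e^{-2at}\|u\|_2^2\qquad\text{whenever }\int u=0. \tag{5}
$$

### Step 3. The weight and the consensus

The function $A^*\mathbf 1$ has mean zero. By (5), the derivative $\frac d{dt}P_t\mathbf 1=P_tA^*\mathbf 1$ decays exponentially. Hence

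$$
v=\lim_{t\to\infty}P_t\mathbf 1
$$

exists in $L^2$, and $A^*v=\lim_{t\to\infty}P_tA^*\mathbf 1=0$. By (1), $v\ge0$ and $\int v=1$. Then (2) gives

$$
v=P_1v\ge h>0\quad\text{almost everywhere.}
$$

For any $u\in L^2$, apply (5) to $u-v\int u$. This gives a constant $C$ such that

$$
\Bigl\|P_tu-v\int u\Bigr\|_2\le Ce^{-at}\|u\|_2 .
$$

If $A^*u=0$, then $P_tu=u$, so $u=v\int u$. This proves uniqueness. Taking adjoints in the same estimate gives

$$
\|e^{tA}f-\langle f,v\rangle\mathbf 1\|_2\le Ce^{-at}\|f\|_2\qquad(f\in L^2). \tag{6}
$$

Also, $\frac d{dt}\langle y,v\rangle=\langle y,A^*v\rangle=0$ along every solution. We have proved part 1 and exponential convergence to consensus.

### Step 4. The sharp rate

Since $A^*v=0$, the range of $A$ lies in $v^\perp$. Conversely, let $f\in v^\perp$. By (6), the integral $g=-\int_0^\infty e^{tA}f\,dt$ converges and $Ag=f$. Thus the range is $v^\perp$.

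For a bounded operator $B$ on a nonzero complex Banach space, the spectral radius equals $\lim_n\|B^n\|^{1/n}$, and $\operatorname{spec}e^B=\exp(\operatorname{spec}B)$ [11, Theorems 10.13 and 10.28]. Apply the first fact to $e^{A_2}$ and the second to $A_2$. Since $\|e^{\tau A_2}\|$ is bounded for $|\tau|\le1$, we may pass from integer to real times and obtain

$$
\lim_{t\to\infty}\frac1t\log\|e^{tA_2}\|=s(A_2). \tag{7}
$$

By (6), this limit is at most $-a<0$. In particular $0\notin\operatorname{spec}A_2$, which completes part 2.

Finally,

$$
y(t)-\bar y=e^{tA_2}\bigl(y(0)-\bar y\bigr),
$$

and $y(0)-\bar y$ ranges over all of $v^\perp$. So (7) gives both the estimate in part 3 and its optimality. $\blacksquare$

## 4. The connectivity hypothesis

This section matches (C) and (D) with the hypotheses of [1]. It is not used in Section 3.

### Finitely many agents

Consider $\dot y_i=\sum_j\sigma_{ij}(y_j-y_i)$ with $N\ge2$ agents and a strongly connected graph. Take $\mu$ uniform on $\{1,\dots,N\}$ and $\sigma(i,j)=N\sigma_{ij}$.

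A path from $E$ to $E^c$ contains an arc leaving $E$, which gives (C). Every vertex has an outgoing arc, which gives (D). In the Euclidean normalization of [1], the weight is $v/N$. Since $\mathbb R^N=\mathbb R\mathbf 1\oplus v^\perp$, the spectrum of $A_2$ consists of the nonzero eigenvalues of $A$. Thus $\rho=|\operatorname{Re}\lambda_2|$, where $\lambda_2$ is a nonzero eigenvalue of largest real part.

### A continuum of agents

In [1], $\Omega\subset\mathbb R^d$ is bounded and open, with Lebesgue measure one. The vertices are the Lebesgue points of $\sigma$, and there is an arc $x\to x'$ when $x'$ lies in the essential support of $\sigma(x,\cdot)$. The assumptions are (D) and the *path condition*: each vertex is joined to every other vertex by a finite directed path.

For merely measurable kernels, "essential support" must be understood in a measure-theoretic sense. If it is read as the *closed* essential support, the statement is false.

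**Example.** Choose a measurable $E\subset(0,1)$ such that both $E$ and $E^c$ meet every subinterval in positive measure. Let $\sigma$ be the indicator of $(E\times E)\cup(E^c\times E^c)$. Every row has closed essential support equal to $\Omega$, and (D) holds. But $\mathbf 1_E$ is a nonconstant stationary solution.

We therefore use the following reading. The vertex set $V$ is any full-measure set of Lebesgue points of the map $x\mapsto\sigma(x,\cdot)\in L^1(\Omega)$; almost every point is such a point. There is an arc $x\to x'$ when $\{\sigma(x,\cdot)>0\}$ has positive upper Lebesgue density at $x'$. This reading justifies the passage, made in [1], from an identity holding almost everywhere on $\{\sigma(x,\cdot)>0\}$ to the same identity at a Lebesgue point $x'$.

Part (b) below shows that this choice loses no valid case.

**Proposition 3.**

*(a) With these arcs, the path condition implies (C).*

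*(b) On any probability space, if there is exactly one $v\in\ker A^*$ with $v>0$ almost everywhere and $\int v=1$, then (C) holds.*

*Proof.* In both parts, suppose that $E$ is absorbing and $0<\mu(E)<1$.

(a) Let $F$ be the set of vertices at which $E$ has positive upper density. By the Lebesgue density theorem, $F$ and $E$ differ by a null set. So $F$ and $V\setminus F$ are both nonempty.

The function $\phi(x)=\int_{E^c}\sigma(x,z)\,dz$ vanishes almost everywhere on $E$, and every vertex is a Lebesgue point of $\phi$. Hence $\phi(x)=0$ for every $x\in F$. For such $x$, the set $\{\sigma(x,\cdot)>0\}$ is contained in $E$ up to a null set. Every arc from $x$ therefore ends in $F$. No path leaves $F$, a contradiction.

(b) Since $E$ is absorbing, $A\mathbf 1_E=\mathbf 1_{E^c}K\mathbf 1_E\ge0$. As $v>0$ and $\langle v,A\mathbf 1_E\rangle=0$, the kernel also vanishes almost everywhere on $E^c\times E$. Thus $A^*$ commutes with multiplication by $\mathbf 1_E$, and $v\mathbf 1_E\in\ker A^*$. Normalizing $v+v\mathbf 1_E$ gives a second positive weight, a contradiction. $\square$

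Consequently, whatever convention is adopted for vertices and supports, Theorem 1 applies to every kernel that satisfies the hypotheses of [1] and for which its conclusions hold.

### Positivity of the weight

As in the statement in [1], $v>0$ means positivity almost everywhere. The proof there also asserts that $\operatorname{ess\,inf}v>0$, in order to compare the weighted and unweighted norms. This can fail: on $(0,1)$, the kernel $\sigma(x,z)=z$ satisfies (C) and (D), and has $v(z)=2z$. Our proof uses no weighted norm and is unaffected.

In fact, $v$ is bounded away from zero exactly when $K^*\mathbf 1$ is. Indeed, $Sv=K^*v$, and with $\sigma\le1$ this gives $v\le1/\delta$. It follows that, for every $\eta>0$,

$$
\eta\bigl(K^*\mathbf 1-\mu\{v<\eta\}\bigr)\le K^*v\le v\le\delta^{-2}K^*\mathbf 1 .
$$

The claim follows because $\mu\{v<\eta\}\to0$ as $\eta\to0$.
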